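\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Orb}{\mathcal{O}(H_0)}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
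\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Homological mirror symmetry for adjoint orbits\\ of complex semi-simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex semi-simple Lie group with Lie algebra $\fg$, and let $\Orb$ be the adjoint orbit of a real element $H_0$ of a Cartan subalgebra. Pairing with a regular real element $H$ gives a holomorphic function $f_H$ on the orbit. In this paper we construct a mirror of the Landau--Ginzburg model $(\Orb,f_H)$ and prove homological mirror symmetry for it.

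The problem comes from the work of Gasparim, Grama and San Martin. They proved that $f_H$ is a symplectic Lefschetz fibration \cite{GGS2} and, with its Fukaya category in view, described the orbit as the cotangent bundle of a flag manifold $\FF=G/P$ \cite{GGS1}. For $\mathfrak{sl}(2)$ the category was computed in \cite{BBGGS}, where it was shown that no projective variety can be a mirror. Gasparim \cite{Ga} then looked for a Landau--Ginzburg mirror, that is, a variety with a function whose category of singularities is the Fukaya--Seidel category. Her paper treats $\mathfrak{sl}(2)$, and for the minimal orbits of $\mathfrak{sl}(n)$ it proposes candidates, which are compared with the Fukaya--Seidel category only on objects. We know of no earlier mirror theorem for these models when $n>2$.

We solve this problem for every orbit $\Orb$ of $\mathfrak{sl}(n)$. Here $\FF$ is a manifold of partial flags in $\CC^n$. The mirror $Y$ is the set of tuples $(x,E,y,F,v)$, taken modulo $\mathrm{GL}(n)$, in which $E$ is a complete flag, $F\in\FF$, the matrices $x,y$ satisfy $xE_i\subset E_{i-1}$ and $yF_k\subset F_{k-1}$, and the vector $v$ generates $\CC^n$ under $x$ and $y$. It is a smooth quasi-projective variety with the same dimension as the orbit. The potential is $W=\tr(xy)$, and we prove an equivalence of $\mathbb Z$-graded dg categories
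\begin{equation}\label{intro}
\FS(\Orb,f_H)\simeq\MF(Y,W)
\end{equation}
between the Fukaya--Seidel category and the category of graded matrix factorizations. The variety $Y$ is a partial compactification of $T^*\FF$, on which $W$ is the height function $f_e$ of a regular \emph{nilpotent} element. Forgetting $f_H$ on the left of (\ref{intro}) corresponds to restricting to $T^*\FF$ on the right. Thus the wrapped Fukaya category of the orbit is $\MF(T^*\FF,f_e)$ (see Theorem \ref{final}).

For arbitrary $\fg$ there is no vector $v$, and we obtain a mirror which is a stack instead of a variety. It is the quotient of $T^*(G/B)\times T^*\FF$ by $G$, with the Cartan--Killing pairing of the two moment maps as potential. We prove that $\FS(\Orb,f_H)$ is equivalent to the category of those matrix factorizations whose weights lie in an explicit zonotope (Theorem \ref{teostack}).

By the Fukaya--Seidel category we mean, as in \cite{GPS,CGH}, the wrapped Fukaya category stopped at the core of a fibre. As in \cite{CGH} we use the K\"ahler form of the hyperk\"ahler metric, whereas \cite{GGS2} uses the one induced from $\fg$. We do not carry out a comparison with other definitions. In Section \ref{secA} we check that this category consists of the Schubert constructible complexes on $\FF$, so that it is the derived category of a block of parabolic category $\mathcal O$. This was expected, and related results are in \cite{MS,CGH,Gi}. The new content of the paper is the description of this category by the mirror, in Sections \ref{secstack} to \ref{secfinal}.

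The closest earlier work on the algebraic side comes from knot homology. For complete flags, $(Y,W)$ is a version of the space of Oblomkov and Rozansky \cite{OR1}. They constructed Bott--Samelson matrix factorizations, and proved that restriction to $y=0$ embeds the additive category of these objects into Soergel bimodules \cite{OR3}. We use their objects and their functor. We compute the morphisms by a different method, valid for all $G$ and $P$, and we prove that these objects generate the whole category. The proof of generation uses the link between tautological line bundles and Jucys--Murphy braids found in \cite{GNR,OR2}. For general $G$ our functors are those of Bezrukavnikov and Riche \cite{BR}, and Bezrukavnikov's theorem \cite{Be} leads one to expect an embedding of category $\mathcal O$ into matrix factorizations on the stack; our theorem also determines the image. Restriction to the Kostant slice was used in a similar way in \cite{MR}. Weight conditions of the kind we impose come from the theory of windows \cite{HL,SV,PT}.

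\section{Fukaya--Seidel categories of adjoint orbits}\label{secA}

All categories are $\CC$-linear, pretriangulated and idempotent complete. Functors are derived, and $\Hom^\bullet$ is the sum of the morphism spaces of all degrees. We fix the following notation.

\begin{enumerate}
\item $G$ is the adjoint group of $\fg$, $K$ is a compact form, and $\langle\cdot,\cdot\rangle$ is the Cartan--Killing form.
\item $T\subset B$ are a maximal torus, complexifying one of $K$, and a Borel subgroup. Their Lie algebras are $\ft$ and $\fb=\ft\oplus\fn$. The roots of $\fn$ are the positive ones, and $\cW$ is the Weyl group.
\item $H$ lies in the open positive chamber and $H_0\ne0$ in its closure. We put $\Orb=\Ad(G)H_0$ and $f_H=\langle H,\cdot\rangle$.
\item $P\supset B$ is the parabolic subgroup defined by $H_0$, with Lie algebra $\fp$, nilradical $\fu$, opposite nilradical $\fu^-$ and Weyl group $\cW_P$. The flag manifold is $\FF=G/P=\Ad(K)H_0$.
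\item $m\colon T^*\FF=G\times^P\fu\to\fg$ is the moment map. It is proper and vanishes exactly on $\FF$. The set $\Lambda=m^{-1}(\fn)$ is the union of the conormal bundles of the Schubert cells.
\item $\cD$ is the dg category of bounded complexes on $\FF$ that are constructible with respect to the Schubert cells. The extensions by zero of the constant sheaves on the cells form a full exceptional collection.
\end{enumerate}

By the work of Kronheimer, Biquard and Kovalev \cite{Kr,Bi,Ko}, the orbit has a $K$-invariant hyperk\"ahler metric, with complex structures $I_1,I_2,I_3$ and K\"ahler forms $\omega_1,\omega_2,\omega_3$, having the following properties. The structure $I_2$ is the one inherited from $\fg$, and the inclusion into $\fg$ is the $I_2$-holomorphic moment map. The holomorphic symplectic manifold $(\Orb,I_1,\omega_2+i\omega_3)$ is $K$-equivariantly isomorphic to $T^*\FF$, with $\Ad(K)H_0$ as zero section, and rotation of the fibres is isometric.

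We use the symplectic form $\omega_2$. It equals $d\lambda$, where $\lambda$ is the canonical form of the real cotangent bundle, so this is the symplectic manifold $T^*\FF$ of \cite{GGS1}. The Liouville field $Z$ dilates the fibres. Write $f_H=a+ib$. By the moment map property $a$ is an $\omega_1$-Hamiltonian for $\exp(itH)$. With signs and scale suitably fixed, the flow $\phi_t$ of $\nabla a$ is therefore the cotangent lift of $\exp(tH)$, and
\[
m\circ\phi_t=e^{t\ad H}\,m .
\]
By the Cauchy--Riemann equations $\pm b$ is an $\omega_2$-Hamiltonian for $\phi_t$. Since $b$ vanishes on $\FF$, we have $b=\pm\lambda(\nabla a)$, which is linear on the fibres. The critical points of $f_H$ are the fixed points of $\phi_t$, and they lie on $\FF$.

\begin{theorem}\label{teoA}
Let $\tau>\max_\FF a$ and $\Sigma=f_H^{-1}(\tau)$.
\begin{enumerate}
\item The core of $(\Sigma,\lambda)$ is the compact set $\Lambda\cap\Sigma$. Transport along the orbits of $\phi_t$ identifies a neighbourhood of it with a Liouville hypersurface in the contact boundary of $\Orb$, whose core is the boundary $\Lambda_\infty$ of $\Lambda$.
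\item The category $\FS(\Orb,f_H)$, that is, the wrapped Fukaya category stopped at $\Lambda_\infty$, is equivalent to $\cD$.
\end{enumerate}
\end{theorem}

Gradings and orientations are those given by the cotangent fibres.

\subsection{The core of a regular fibre}

Let $\rho$ be the $\omega_1$-Hamiltonian of the rotation of the fibres, normalised by $\nabla\rho=Z$ and $\rho|_\FF=0$. Then $\lambda=-d\rho\circ I_2$, so $\rho$ is a $K$-invariant strictly plurisubharmonic function on $\Orb$. Take a unit vector $A$ in the Lie algebra of $K$, orthogonal to the centralizer of $H_0$. The function $t\mapsto\rho(\Ad(e^{itA})H_0)$ is strictly convex and critical at $0$. By the Mostow decomposition the $K$-translates of these curves cover the orbit. Hence $\rho$ is proper and bounded below.

The Liouville field of the complex submanifold $\Sigma$ is the gradient of $\rho|_\Sigma$. The vectors $\nabla a$ and $\nabla b$ are orthogonal and $Zb=b=0$ on $\Sigma$, so this gradient is
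\[
Z_\Sigma=Z-c\,\nabla a,\qquad c=Za/|\nabla a|^2 .
\]
Along a trajectory $p(t)$ of $Z_\Sigma$ we get
\begin{equation}\label{traj}
m(p(t))=e^t\,e^{-s(t)\ad H}\,m(p(0)),\qquad s(t)=\int_0^tc(p(u))\,du .
\end{equation}
At a zero $p$ of $Z_\Sigma$ we have $c\,[H,m(p)]=m(p)\neq0$. If $c$ were negative, then $\phi_t(p)$ would approach $\FF$ as $t\to+\infty$. This is impossible, because $a$ increases along $\phi_t$ and $a(p)=\tau$. So $c>0$ at all zeros. A bounded forward trajectory accumulates only at zeros, and hence has $s(t)\to+\infty$. By (\ref{traj}) the components of $m(p(0))$ in the nonpositive eigenspaces of $\ad H$ then vanish. Thus the core is contained in $\Lambda$.

Conversely, let $\varepsilon>0$ be smaller than the eigenvalues of $\ad H$ on $\fn$. The gradient flow of $a-\varepsilon\rho$ multiplies $m$ by $e^{t(\ad H-\varepsilon)}$, so it moves every point of $\Lambda$ towards $\FF$ as $t\to-\infty$. Therefore
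\begin{equation}\label{proper}
a\ge\varepsilon\rho+\min\nolimits_\FF a\qquad\text{on }\Lambda .
\end{equation}
It follows that $\Lambda\cap\Sigma$ is compact. It is invariant by (\ref{traj}), so it is the core.

Choose a $K$-invariant Hermitian norm on $\fg$. The sphere bundle $S=\{|m|=1\}$ represents the contact boundary. Along an orbit of $\phi_t$ in $\Lambda\setminus\FF$ we have $b=0$, and both $|m|$ and $a$ have positive derivative. The first goes from $0$ to $\infty$. The second goes from below $\tau$ to $\infty$, by (\ref{proper}). Hence near $\Lambda$ both $\Sigma$ and $S\cap\{b=0\}$ are cross sections of the flow in $\{b=0\}$. The resulting map from one to the other preserves $\lambda$, since $\phi_t^*\lambda=\lambda$ and $\lambda(\nabla a)=0$ on $\{b=0\}$. This proves item (1).

\subsection{Constructible sheaves}

For a real analytic manifold $M$ and a closed subanalytic isotropic stop, Ganatra, Pardon and Shende identify the opposite of the stopped wrapped Fukaya category of $T^*M$ with the compact objects among the complexes of sheaves whose microsupport at infinity lies in the stop \cite[Theorem 1.1]{GPS}. For $\Lambda_\infty$ these are the complexes that are locally constant on the Schubert cells. There are finitely many cells, each of them contractible, so the compact objects form $\cD$. Verdier duality gives $\cD^{\mathrm{op}}\simeq\cD$, and item (2) follows.

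The perverse sheaves in $\cD$ form the principal block of parabolic category $\mathcal O$. By \cite{BGS} they are the modules over a Koszul algebra, and $\cD$ is their bounded derived category. So the dg endomorphism algebra of a sum of shifted simple perverse sheaves is formal (see also \cite{Sch}). If $\cB$ is such a sum, and every simple perverse sheaf occurs in it, then
\begin{equation}\label{formal}
\cD\simeq\mathrm{Perf}\,\Ext^\bullet(\cB,\cB),
\end{equation}
where the algebra has zero differential.

\begin{remark}
As in the case of $\mathfrak{sl}(2)$ \cite{BBGGS}, the category $\cD$ is never the bounded derived category of a projective variety. Such a variety would be smooth, because $\Hom^\bullet$ is finite dimensional in $\cD$. It would have positive dimension, because $\cD$ is not semi-simple. A point would then give a nonzero class in $K_0$ that is isotropic for the Euler form. But the Euler form of $\cD$ is positive definite: the $!$- and $*$-extensions from a cell have the same class, so these classes form an orthonormal basis.
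\end{remark}

\section{Matrix factorizations of the Cartan--Killing form}\label{secstack}

Let $X$ be a smooth quasi-projective variety, or the quotient stack of one by a linear algebraic group. Suppose that $\CC^*$ acts on $X$, with $-1$ acting trivially, and that $W$ is a function of weight $2$. A graded matrix factorization is a $\CC^*$-equivariant vector bundle with an endomorphism $d$ of weight $1$ such that $d^2=W$. Morphisms are the derived global sections of the $\mathcal Hom$ complex. This defines a $\mathbb Z$-graded dg category $\MF(X,W)$, which is the equivariant form of Orlov's category of singularities of $W^{-1}(0)$ \cite{Or}. Factorizations by coherent sheaves also define objects. We use pull-back, proper push-forward, duality, the projection formula and Tor-independent base change, for which see \cite{BFK,EP}. For any object $N$ of the idempotent completion, $N\oplus N[1]$ is a factorization, so direct summands need no separate treatment below.

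In this section $G$ may also be $\mathrm{GL}(n)$, with the trace form. For $E\in G/B$ and $F\in\FF$ write $\fn_E\subset\fb_E$ and $\fu_F\subset\fp_F$ for the corresponding subalgebras, and put
\[
\wt\fg=\{(x,E):x\in\fb_E\},\quad \wt\cN=\{(x,E):x\in\fn_E\},\quad T^*\FF=\{(y,F):y\in\fu_F\}.
\]
We consider the stacks and the potential
\[
\fM=(\wt\cN\times T^*\FF)/G,\qquad \wt\fM=(\wt\fg\times T^*\FF)/G,\qquad W=\langle x,y\rangle,
\]
where the coordinates of $x$ have weight $2$ and those of $y$ have weight $0$. The inclusion $\iota\colon\fM\to\wt\fM$ is the zero fibre of the smooth map $\wt\fM\to\ft$ given by $x$ modulo $\fn_E$. Set $R=\CC[\ft]$.

The torus $T$ fixes the points $p_w=(0,wB,0,P)$, $w\in\cW$. So the fibre $N|_{p_w}$ of a matrix factorization is a complex of representations of $T$. Define the zonotope
\[
\Xi=\Bigl\{\sum_{\alpha\text{ root of }\fu}t_\alpha\alpha\ :\ 0\le t_\alpha\le1\Bigr\}.
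\]
Let $\MF_\Xi(\fM,W)$ and $\MF_\Xi(\wt\fM,W)$ be the thick subcategories of those $N$ for which, for every $w$, the cohomology of $N|_{p_w}$ has all its weights in $\Xi$.

\begin{theorem}\label{teostack}
There is an equivalence $\cD\simeq\MF_\Xi(\fM,W)$.
\end{theorem}

We first construct a fully faithful functor, by comparing Bott--Samelson objects on the two sides. Then we show that the orthogonal of its image is zero. Throughout, $\gamma$ is a strictly dominant cocharacter of $T$. The origin is the only point of $\Xi$ where $\gamma$ is minimal. We denote by $N_w$ the part of $N|_{p_w}$ of $T$-weight $0$.

\subsection{Critical points and supports}

Varying $x$, varying $y$, and moving one factor by $G$, we find that the critical points of $W$ on $\wt\fg\times T^*\FF$ are given by
\begin{equation}\label{crit}
y\in\fn_E,\qquad x\in\fp_F,\qquad[x,y]=0 .
\end{equation}
On $\wt\cN\times T^*\FF$ the first condition is replaced by $y\in\fb_E$. As $y$ is nilpotent, the critical points are again given by (\ref{crit}). In both cases $W$ vanishes at them.

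For the rest of this subsection we forget all group actions. The \emph{support} of a factorization $M$ on a smooth variety is the set of points $p\in W^{-1}(0)$ at which the complex $M|_p$ is not acyclic. It is a closed subset of the critical set $\Crit W$, and the support of a pull-back is the preimage of the support. Away from its support $M$ is locally contractible. So $M$ is zero, also as an equivariant object, exactly when its support is empty. If $X'\subset W^{-1}(0)$ is smooth and closed, then
\begin{equation}\label{suppkoszul}
\supp\sO_{X'}=X'\cap\Crit W .
\end{equation}
Indeed, write locally $W=\sum g_kh_k$, where the $g_k$ are coordinates defining $X'$. Then $\sO_{X'}$ is the associated Koszul factorization, and $p\in X'$ is critical exactly when all the $h_k$ vanish at $p$.

The next lemma is a form of the tensor product property of supports (compare \cite{Hi}).

\begin{lemma}\label{lemsupp}
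Let $X$ and $X'$ be smooth quasi-projective varieties, and let $L$ be ample on $X$.
\begin{enumerate}
\item If two factorizations $M,N$ of the same function on $X$ have intersecting supports, then $\Hom^\bullet(M,N\otimes L^r)\ne0$ for some $r$.
\item Let $\varphi\colon X\to X'$ be proper, $W$ a function on $X'$, and $N$ a factorization of $\varphi^*W$. If $p\in\supp N$ and $\varphi(p)\in\Crit W$, then $\varphi(p)\in\supp\varphi_*(N\otimes L^r)$ for some $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all the groups in (1) vanish, and put $Q=\mathcal Hom(M,N)$. Let $\sigma$ be a section of $L^k$ whose nonvanishing locus is affine. The sections of $Q$ over this locus form the colimit of the complexes $\RG(Q\otimes L^{kr})$, so they are acyclic. Such loci cover $X$, and thus $Q$ is acyclic. The residue fields have finite Koszul resolutions, so all the fibres $\Hom(M|_p,N|_p)$ of $Q$ are acyclic. Hence the supports are disjoint.

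For (2), the skyscraper $M=\sO_{\varphi(p)}$ has support $\{\varphi(p)\}$ by (\ref{suppkoszul}). By (1) the group $\Hom^\bullet(\varphi^*M,N\otimes L^r)=\Hom^\bullet(M,\varphi_*(N\otimes L^r))$ is nonzero for some $r$. This requires the last two objects to have intersecting supports.
\end{proof}

\subsection{Bott--Samelson objects}

The potential vanishes on the smooth substack
\[
\{\fb_E\subset\fp_F\}=(\fb\times\fu)/B\ \subset\ \wt\fM .
\]
Its structure sheaf is an object $\delta$ of $\MF(\wt\fM,W)$. The fibre of $\delta$ at $p_w$ is zero unless $w\in\cW_P$. For $w\in\cW_P$ it is the exterior algebra of the conormal space $(\fg/\fp)^*\cong\fu$. Hence $\delta\in\MF_\Xi(\wt\fM,W)$, and $\delta_w=\CC$ for $w\in\cW_P$.

For a simple reflection $s$ let $P_s$ be the minimal parabolic subgroup and $\wt\fg_s=G\times^{P_s}\fp_s$. We write $\pi_s$ for the proper map $\wt\fg\to\wt\fg_s$ and for its base changes, and set $\Theta_s=\pi_s^*\pi_{s*}$. The \emph{Bott--Samelson objects} are
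\[
\Theta_{s_1}\cdots\Theta_{s_l}\,\delta,\qquad l\ge0 .
\]
They are equivariant for the scalings of $x$ and of $y$ separately. So their fibres and morphism complexes have two gradings $(c,j)$, in which $x$, $y$ and $d$ have degrees $(0,1)$, $(2,-1)$ and $(1,0)$. The degree in $\MF$ is $c+2j$. We write $\langle1\rangle$ for the shift that lowers $j$ by one. On objects that have only the total grading, $\langle1\rangle$ means $[2]$.

The map $\pi_s$ is the inclusion $i$ of $\wt\fg$ as a divisor in $G\times^B\fp_s$, followed by a $\PP^1$-bundle with relative canonical bundle $\omega$. The divisor is cut out by $x$ modulo $\fb_E$. This is a section of the relative tangent bundle which is linear in $x$, so the ideal of the divisor is $\omega\langle-1\rangle$. Therefore $\pi_s^!=\pi_s^*\langle1\rangle$, and there is an $R^{\cW}$-linear isomorphism
\begin{equation}\label{adj}
\Hom^\bullet(N,\Theta_sN')\cong\Hom^\bullet(\Theta_sN\langle1\rangle,N').
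\end{equation}

\begin{lemma}\label{lemweights}
The functor $\Theta_s$ preserves $\MF_\Xi(\wt\fM,W)$. For $N$ in this category and $w<ws$ we have $(\Theta_sN)_w\cong(\Theta_sN)_{ws}$, and there is an exact triangle
\[
N_{ws}\langle-1\rangle\to(\Theta_sN)_w\to N_w .
\]
For Bott--Samelson objects it respects both gradings.
\end{lemma}

\begin{proof}
The points $p_w$ and $p_{ws}$ are the two fixed points of a fibre $\PP^1$ of $\pi_s$. The fibre of $\Theta_sN$ at either of them is $\RG(\PP^1,i^*i_*N)$. Put $M=N|_{\PP^1}$, a $T$-equivariant perfect complex. The usual triangle for $i^*i_*$ gives
\[
\RG(M\otimes\omega)[1]\langle-1\rangle\to(\Theta_sN)|_{p_w}\to\RG(M).
\]
It suffices to show that $\RG(M)$ and $\RG(M\otimes\omega)[1]$ have weights in $\Xi$, and that their parts of weight $0$ agree with those of $M|_{p_w}$ and $M|_{p_{ws}}$ respectively.

The complex $M$ is a direct sum of shifts of line bundles and of cyclic torsion sheaves at the fixed points, so we may treat these separately. The cotangent weight at $p_w$ is a positive root $\beta$, and at $p_{ws}$ it is $-\beta$.
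\begin{enumerate}
\item A line bundle of degree $r$ has weights $\mu$ at $p_w$ and $\mu+r\beta$ at $p_{ws}$. The weights of $\RG(M)$ are $\mu+k\beta$, with $0\le k\le r$ in degree $0$ and $r<k<0$ in degree $1$. Those of $\RG(M\otimes\omega)[1]$ have $r\le k\le0$ in degree $0$ and $0<k<r$ in degree $-1$.
\item A cyclic sheaf of length $r$ at $p_w$ has a fibre with weights $\mu$ in degree $0$ and $\mu+r\beta$ in degree $-1$. The weights of $\RG(M)$ have $0\le k<r$ and lie in degree $0$. Those of $\RG(M\otimes\omega)[1]$ have $0<k\le r$ and lie in degree $-1$.
\item For a cyclic sheaf at $p_{ws}$ the same holds with $-\beta$ in place of $\beta$.
\end{enumerate}
In each case all the weights lie on a segment with ends in $\Xi$, and hence in $\Xi$. The weight $0$ can occur only at the end where $\gamma$ is smaller. The assertion about weight $0$ can now be read from the list.
\end{proof}

\begin{lemma}\label{lemdelta}
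Let $N\in\MF_\Xi(\wt\fM,W)$, and let $C_\mu$ be the part of $T$-weight $\mu$ of the restriction of the dual $N^\vee$ to $\ft\subset\fb\times\fu$. It is a complex of free $R$-modules of finite total rank.
\begin{enumerate}
\item The restriction of $N^\vee$ to $(\fb\times\fu)/B$ has a finite filtration with subquotients $\sO\otimes_RC_\mu$, where $B$ acts on $C_\mu$ by the character $\mu$. The complex $C_\mu$ is contractible unless $\mu\in-\Xi$.
\item Restriction to $\ft$ gives a quasi-isomorphism $\RHom(N,\delta)\to C_0$. The fibre of $C_0$ at the origin is dual to $N_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\gamma$-weights of $A=\CC[\fb\times\fu]$ are nonpositive, and the part of weight zero is $R$. By the graded Nakayama lemma, the $A$-module $M$ of sections of $N^\vee$ is free on homogeneous generators. Consider the submodule generated by the elements of $\gamma$-weight at least $r$. It is stable under $d$. It is stable under $B$, because $\fn$ raises weights. It is freely generated by those generators whose weight is at least $r$. The successive quotients are the sums of the $A\otimes_RC_\mu$ with $\langle\gamma,\mu\rangle=r$. If $\mu\notin-\Xi$, then $C_\mu$ has acyclic fibre at the origin, and it is contractible because $R$ is positively graded. This proves (1).

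Now $\RHom(N,\delta)=\RG(B,M)$. The cohomology of $B$ with coefficients in $A\otimes\CC_\mu$ is computed by the $T$-invariants of $\bigwedge\fn^*\otimes A\otimes\CC_\mu$. These are zero if $\langle\gamma,\mu\rangle<0$, and equal to $R$ if $\mu=0$. So (2) follows from (1).
\end{proof}

\subsection{Comparison with Soergel bimodules}

The constructible counterparts of our objects are $G$-equivariant complexes on $G/B\times\FF$. Start from the constant sheaf $\delta^{\mathrm{top}}$ on the closed orbit, and apply the functors $\theta_s=q_s^*q_{s*}$, where $q_s\colon G/B\to G/P_s$. This gives complexes $\cB=\theta_{s_1}\cdots\theta_{s_l}\delta^{\mathrm{top}}$, with stalks in even degrees. Put $\mathbf S=R\otimes_{R^{\cW}}R^{\cW_P}=H^\bullet_G(G/B\times\FF)$. The equivariant cohomology of $\cB$ is the $\mathbf S$-module
\begin{equation}\label{bimod}
R\otimes_{R^{s_1}}R\otimes\cdots\otimes_{R^{s_l}}R .
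\end{equation}
We recall Soergel's extension theorem in its equivariant form \cite{So1,So2}: cohomology gives an isomorphism
\begin{equation}\label{soergel}
\Ext_G^\bullet(\cB,\cB')\cong\Hom_{\mathbf S}(H_G^\bullet\cB,H_G^\bullet\cB').
\end{equation}
By parity this is a free $R$-module, and its tensor product with $\CC$ over $R$ is the ordinary $\Ext^\bullet$ between the restrictions to $\{B\}\times\FF$. These restrictions are the direct images of the constant sheaves on Bott--Samelson varieties. They are sums of shifted simple perverse sheaves of $\cD$, and every simple perverse sheaf occurs in one of them.

Next we attach the same module to a Bott--Samelson matrix factorization $N$. The Kostant slice in $\fg$ is isomorphic to $\ft/\cW$ and is transverse to the adjoint orbits. Its preimages in $\wt\fg$, $\wt\fg_s$ and $G\times^P\fp$ are $\ft$, $\ft/s$ and $\ft/\cW_P$. Taking $x$ in the slice and $y=0$ gives a map
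\[
\kappa\colon\ft\times\FF\to\wt\fM
\]
along which $W$ vanishes. The usual contracting action on the slice makes $\kappa$ compatible with the gradings. Define $\VV N=H^\bullet(\ft\times\FF,\kappa^*N)$.

The object $\kappa^*\delta$ is the structure sheaf of the graph of a map $\ft\to\FF$. By base change, $\kappa^*$ intertwines $\Theta_s$ with the exact functor $R\otimes_{R^s}(\cdot)$. So $\kappa^*N$ is a sheaf placed in degree $c=0$. It is scheme-theoretically supported on $\{x\in\fp_F\}=\operatorname{Spec}\mathbf S$, and $\VV N$ is the $\mathbf S$-module (\ref{bimod}).

\begin{proposition}\label{prophom}
If $N,N'$ are Bott--Samelson objects, then $\Hom^\bullet(N,N')$ is concentrated in $c=0$, and $\VV$ maps it isomorphically onto $\Hom_{\mathbf S}(\VV N,\VV N')$.
\end{proposition}

\begin{proof}
Let $\cB,\cB'$ be the constructible complexes given by the same words, and let $\cB_w$ be the stalk at $(wB,P)$. If $w<ws$, then $\cB$ is constant on the complement of $wB$ in the projective line $wP_s/B$. By parity,
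\[
(\theta_s\cB)_w\cong(\theta_s\cB)_{ws}\cong\cB_w\oplus\cB_{ws}[-2].
\]
Compare this with Lemma \ref{lemweights}. By induction, the cohomology of $N_w$ is concentrated in $c=0$ and has the same graded dimension as $\cB_w$. By Lemma \ref{lemdelta}, $\Hom^\bullet(N,\delta)$ is then a free $R$-module in $c=0$. It has the same graded dimension as $\Ext^\bullet_G(\cB,\delta^{\mathrm{top}})\cong\cB_1^\vee\otimes R$.

The left adjoint of $\theta_s$ is $\theta_s[2]$, which matches (\ref{adj}). Thus for every $N'$ the space $\Hom^\bullet(N,N')$ lies in $c=0$ and has the same graded dimension as (\ref{soergel}). It remains to see that $\VV$ is injective.

Suppose first that $N'=\delta$, and let $\psi\ne0$ be a morphism. The cohomology of $C_0$ is free, so by Lemma \ref{lemdelta} the restriction of $\psi$ to $\{(t,B)\}\times\FF$ is nonzero for a general $t\in\ft$. The point $(t,B)\in\wt\fg$ is conjugate to a point over the Kostant slice. Hence $\kappa^*\psi\neq0$, and so $\VV\psi\ne0$.

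Now let $\psi\colon N\to\Theta_sN''$ satisfy $\VV\psi=0$. Its adjoint $\Theta_sN\langle1\rangle\to N''$ factors through $\Theta_s\psi$, and $\VV\Theta_s\psi=R\otimes_{R^s}\VV\psi=0$. By induction on the length of the word the adjoint is zero, and so is $\psi$.
\end{proof}

Choose finitely many words such that the sum $\cB_\oplus$ of their complexes on $\FF$ contains every simple perverse sheaf up to shift. Let $N_\oplus$ be the corresponding sum of Bott--Samelson objects. The Koszul resolution of $\iota_*\sO$ gives
\begin{equation}\label{special}
\RHom(\iota^*N,\iota^*N')=\RHom(N,N')\otimes^{\mathrm L}_R\CC .
\end{equation}
Hence Proposition \ref{prophom} and (\ref{soergel}) yield an isomorphism of graded algebras
\begin{equation}\label{algebras}
\Hom^\bullet(\iota^*N_\oplus,\iota^*N_\oplus)\cong\Ext^\bullet(\cB_\oplus,\cB_\oplus).
\end{equation}
The dg algebra that computes the left side is bigraded, with cohomology only in $c=0$. Truncation in the degree $c$ shows that it is formal. Together with (\ref{formal}) this defines a fully faithful functor
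\[
\Phi\colon\cD\to\MF_\Xi(\fM,W),\qquad\Phi(\cB_\oplus)=\iota^*N_\oplus .
\]
The isomorphism (\ref{algebras}) also holds for any larger set of words. So for every Bott--Samelson object $N$, the object $\iota^*N$ is a summand of a sum of shifts of $\iota^*N_\oplus$, and lies in the image of $\Phi$.

\subsection{The image of the functor}

\begin{lemma}\label{lemwidth}
If $N\in\MF_\Xi(\wt\fM,W)$ is nonzero, then $N_w\ne0$ for some $w$.
\end{lemma}

\begin{proof}
Consider the support of $N$ over the point $F=P$. It is a nonempty closed subset of $\wt\fg\times\fu$, invariant under $\gamma$ and under the scaling of $x$. If it contains a point with $E\in BwB/B$, then by passing to limits it contains $p_w$. Choose $w$ maximal in the Bruhat order with $p_w\in\supp N$.

Decompose $\fu^-=(\fu^-\cap w\fn^-)\oplus(\fu^-\cap w\fn)$, and consider the $T$-equivariant map
\[
\fu^-\to\wt\fg\times\fu,\qquad(\xi,\eta)\mapsto\bigl(\exp(\xi)\cdot(\eta,wB),\,0\bigr).
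\]
Since $y=0$ on the image, the pull-back $M$ of $N$ is a complex. If $\xi\ne0$, then $\exp(\xi)wB$ lies in a cell $Bw'B/B$ with $w'>w$, so $(\xi,\eta)$ is outside the support of $M$. If $(0,\eta)$ is in the support, then $\eta\in\fp$ by (\ref{crit}), and so $\eta=0$. Thus $M$ is supported exactly at the origin. Its cohomology $H(M)$ is nonzero and finite dimensional.

The Koszul resolution of the origin gives a spectral sequence from $H(M)\otimes\bigwedge(\fu^-)^*$ to the cohomology of $N|_{p_w}$. The weights of $(\fu^-)^*$ are the roots of $\fu$, on which $\gamma$ is positive. So the terms of least $\gamma$-weight all have exterior degree zero, and those of greatest $\gamma$-weight all have top exterior degree. Both kinds survive. Let $\mu_-$ and $\mu_+$ be weights of $H(M)$ at which $\gamma$ is least and greatest. Then $\mu_-$ and $\mu_++\sum\alpha$ lie in $\Xi$, the sum being over the roots of $\fu$. Hence
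\[
0\le\langle\gamma,\mu_-\rangle\le\langle\gamma,\mu_+\rangle\le0 .
\]
It follows that $\mu_-=0$, and so $N_w\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teostack}]
Let $M\in\MF_\Xi(\fM,W)$. The normal bundle of $\iota$ is $G$-equivariantly trivial. So $\iota_*M$ lies in $\MF_\Xi(\wt\fM,W)$, and $\iota^!$ is a shift of $\iota^*$. For $N=\Theta_{s_1}\cdots\Theta_{s_l}\delta$ we obtain, up to shift,
\begin{equation}\label{transfer}
\Hom^\bullet(M,\iota^*N)\cong\Hom^\bullet(\Theta_{s_l}\cdots\Theta_{s_1}\iota_*M,\delta).
\end{equation}
By Lemma \ref{lemdelta} the right side is finitely generated over $R^{\cW}$. The invariants of positive degree act by zero on the left side. So both sides are finite dimensional. As $\cD$ has a full exceptional collection, $M$ is an extension of an object of $\Phi(\cD)$ and an object left orthogonal to $\Phi(\cD)$.

It remains to prove that $M=0$ if all the groups (\ref{transfer}) vanish. Let $M'$ range over the objects $\Theta_{s_l}\cdots\Theta_{s_1}\iota_*M$. By Lemma \ref{lemdelta}, $M'_1=0$ for all $M'$. If $M'_w=0$ for all $M'$ and $w<ws$, then the triangle of Lemma \ref{lemweights} gives $M'_{ws}=0$ for all $M'$. Thus $(\iota_*M)_w=0$ for all $w$, and $\iota_*M=0$ by Lemma \ref{lemwidth}.

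By (\ref{crit}), every point of $\supp M$ is also critical on $\wt\fg\times T^*\FF$. Apply Lemma \ref{lemsupp}(2) to $\iota$, with an ample bundle restricted from $\wt\fg\times T^*\FF$. It gives $\supp M\subset\supp\iota_*M=\emptyset$, so $M=0$.
\end{proof}

\section{The mirror variety for $\mathfrak{sl}(n)$}\label{secY}

From now on $G=\mathrm{GL}(n)$ and $V=\CC^n$. The group $B$ is upper triangular, and $P$ is block upper triangular with blocks of sizes $d_1,\dots,d_h$. A triple $(x,y,v)$ is \emph{stable} if no proper subspace of $V$ contains $v$ and is invariant under $x$ and $y$. Define
\[
Y=(\wt\cN\times T^*\FF\times V)^{\mathrm{st}}/G,\qquad\wt Y=(\wt\fg\times T^*\FF\times V)^{\mathrm{st}}/G,\qquad W=\tr(xy),
\]
where $v$ has weight $0$. We have the tautological line bundles $L_i=E_i/E_{i-1}$ and $\det F_k$.

The group $G$ acts freely on stable triples. The quotient is the variety of left ideals of codimension $n$ in $\CC\langle x,y\rangle$. It embeds in a Grassmannian of quotients of the space of words of length at most $n$, so $\det V$ is ample on it. Both $Y$ and $\wt Y$ are closed in a product of two flag bundles over this variety. Hence they are smooth and quasi-projective, and some monomial $L$ in the $L_i^{\pm1}$ and $(\det F_k)^{\pm1}$ is ample. Moreover
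\[
\dim Y=n(n-1)+2\dim\FF+n-n^2=\dim\Orb .
\]

By (\ref{crit}), at a critical point of $Y$ the matrices $x,y$ commute, are nilpotent, and preserve both flags. So the critical set of $Y$ is proper over the punctual Hilbert scheme of the plane, and hence projective. It follows that $\Hom^\bullet$ is finite dimensional in $\MF(Y,W)$.

\begin{theorem}\label{teoY}
Pull-back along the map $Y\to\fM$ that forgets $v$ is an equivalence $\MF_\Xi(\fM,W)\simeq\MF(Y,W)$.
\end{theorem}

\begin{example}
For $n=2$, stability means that $v$ is cyclic for $x$ or for $y$. So $Y$ is a union of two copies of $T^*\PP^1$. The divisor of $W$ is $D_1+2D_0+D_2$. Here $D_1=\{y=0\}$ and $D_2=\{x=0\}$ are the two zero sections, and $D_0=\{E=F\}$ is a rational curve of self-intersection $-1$ that joins them. The critical set is $D_0$. The object $\sO_{D_0}$ corresponds to the skyscraper sheaf at the closed cell of $\FF=\PP^1$.
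\end{example}

The map $\wt Y\to\wt\fM$ is smooth. So pull-back commutes with $\pi_s^*$, $\pi_{s*}$ and the adjunctions between them. We keep the symbols $\delta$, $\Theta_s$ and $\iota$ for their counterparts on $\wt Y$. We write $\pi_i\colon\wt Y\to\wt Y_i$ for the map that forgets $E_i$, and $\Theta_i=\pi_i^*\pi_{i*}$.

\subsection{A tower of projective bundles}

On $\wt Y$ the object $\delta$ is the structure sheaf of $X=(\fb\times\fu\times V)^{\mathrm{st}}/B$. A character $\mu=(\mu_1,\dots,\mu_n)$ of $B$ gives the line bundle $L_\mu=\bigotimes L_i^{\mu_i}$ on $X$.

\begin{lemma}\label{lemtower}
We have $\RG(X,\sO)=R$, and $\RG(X,L_\mu)=0$ for every nonzero $\mu\in-\Xi$.
\end{lemma}

\begin{proof}
Let $X'$ be the variety of the same kind for $V'=V/E_1$, with block sizes $d_1-1,d_2,\dots,d_h$. Write
\[
x=\begin{pmatrix}z&\xi\\0&x'\end{pmatrix},\qquad y=\begin{pmatrix}0&\eta\\0&y'\end{pmatrix},\qquad v=\begin{pmatrix}v_1\\v'\end{pmatrix},
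\]
with $\xi\in V'^*$ and $\eta\in(V/F_1)^*$. The kernel of the action of $B$ on $V'$ is $\CC^*\ltimes V'^*$. The first factor scales $(\xi,\eta,v_1)$. An element $\varphi\in V'^*$ translates it by
\[
(\varphi(x'-z),\ \varphi y',\ \varphi v').
\]
If $(x',y',v')$ is stable, this linear function of $\varphi$ is injective. The triple $(x,y,v)$ is stable exactly when $(x',y',v')$ is stable and $E_1$ has no invariant complement containing $v$. The last condition says that $(\xi,\eta,v_1)$ is not in the image of the linear function above. Therefore $X\to X'\times\CC$, where $z$ is the coordinate on $\CC$, is the projectivization of a vector bundle of rank
\[
(n-1)+(n-d_1)+1-(n-1)=n-d_1+1 .
\]
The coordinates of $(\xi,\eta,v_1)$ give sections of $L_1$ on the fibres, so $L_1$ restricts to $\sO(1)$. The other $L_i$ are pulled back from $X'$.

A point of $-\Xi$ has the form $\mu=\sum t_{ik}(\epsilon_k-\epsilon_i)$, with $0\le t_{ik}\le1$, where the $\epsilon_i$ are the standard characters and $i<k$ lie in different blocks. Hence $-(n-d_1)\le\mu_1\le0$. If $\mu_1\neq0$, then $L_\mu$ has no cohomology on the fibres $\PP^{n-d_1}$. If $\mu_1=0$, then all the $t_{1k}$ vanish, and $L_\mu$ is pulled back from a bundle of the same kind on $X'$. The lemma follows by induction on $n$.
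\end{proof}

Let $N,N'$ be Bott--Samelson objects. Apply Lemma \ref{lemtower} to the filtration of Lemma \ref{lemdelta}(1). We see that pull-back from $\wt\fM$ to $\wt Y$ is an isomorphism on $\Hom^\bullet(N,\delta)$. By (\ref{adj}) it is an isomorphism on $\Hom^\bullet(N,N')$, and by (\ref{special}) on $\Hom^\bullet(\iota^*N,\iota^*N')$. The objects $\iota^*N$ generate $\MF_\Xi(\fM,W)$, so the functor of Theorem \ref{teoY} is fully faithful.

\subsection{Twists by tautological line bundles}

Let $\cC\subset\MF(\wt Y,W)$ be the thick subcategory generated by the Bott--Samelson objects. It is preserved by all the $\Theta_i$.

\begin{proposition}\label{proptwist}
The category $\cC$ is preserved by tensoring with $L_i^{\pm1}$ and with $(\det F_k)^{\pm1}$. In particular it is preserved by all powers of the ample bundle $L$.
\end{proposition}

\begin{proof}
We omit shifts. The vector $v$ gives a section of $L_n=V/E_{n-1}$. At a critical point $E_{n-1}$ is invariant under $x$ and $y$, so by stability the section does not vanish there. The cone of $M\to M\otimes L_n$ thus has empty support, and $M\otimes L_n\cong M$ for every $M$.

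Assume that $\cC$ is preserved by $L_{i+1}^{\pm1}$, and let $M\in\cC$. The bundle $\cE=E_{i+1}/E_{i-1}$ is defined on $\wt Y_i$, and $\wt Y$ is a divisor of relative degree two in its projectivization $\PP(\cE)$. Hence $\pi_{i*}L_{i+1}=\cE$, and by duality $\pi_{i*}L_{i+1}^{-1}=\cE^\vee$. By the projection formula the objects
\[
\cE\otimes\Theta_iM=\Theta_i(L_{i+1}\otimes\Theta_iM),\qquad\cE^\vee\otimes\Theta_iM=\Theta_i(L_{i+1}^{-1}\otimes\Theta_iM)
\]
lie in $\cC$. The sequence $0\to L_i\to\cE\to L_{i+1}\to0$ and its dual then give
\begin{equation}\label{half}
L_i^{\pm1}\otimes\Theta_iM\in\cC .
\end{equation}

Consider $Q=\wt Y\times_{\wt Y_i}\wt Y$ inside the smooth variety $\wt Y\times_{\wt Y_i}\PP(\cE)$, and mark the bundles of the second factor with a prime. Then $Q$ is the divisor of zeros of $x\colon L_i'\to L_{i+1}'$. So the fibre product is Tor-independent, and $\Theta_i$ is the integral transform with kernel $\sO_Q$. The diagonal $\Delta$ is the divisor of zeros of $L_i\to\cE\to L'_{i+1}$. Write $Q=\Delta+Q'$. The class of $Q'$ is $L_i\otimes(L_i')^{-1}$, which is trivial on $\Delta$. We get exact sequences on $Q$,
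\[
0\to\sO_\Delta\to\sO_Q\to\sO_{Q'}\to0,\qquad 0\to L_i\otimes(L_{i+1}')^{-1}\otimes\sO_{Q'}\to\sO_Q\to\sO_\Delta\to0 .
\]
Let $\mathsf T$ be the transform with kernel $\sO_{Q'}$, from the second factor to the first. Tensor the first sequence with $L_i$ and the second with $L_i^{-1}$. They give exact triangles
\begin{gather}
L_i\otimes M\to L_i\otimes\Theta_iM\to L_i\otimes\mathsf TM,\label{tri1}\\
\mathsf T(L_{i+1}^{-1}\otimes M)\to L_i^{-1}\otimes\Theta_iM\to L_i^{-1}\otimes M.\label{tri2}
\end{gather}
Before tensoring, the first sequence shows that $\mathsf T$ preserves $\cC$. The second, applied to $L_{i+1}\otimes M$, shows that $L_i\otimes\mathsf TM\in\cC$. Now (\ref{half}), (\ref{tri1}) and (\ref{tri2}) give $L_i^{\pm1}\otimes M\in\cC$. By descending induction this holds for all $i$.

Finally, tensoring with $\det F_k$ commutes with every $\Theta_i$. On $X$ this bundle is a product of some of the $L_i$, so $\delta\otimes(\det F_k)^{\pm1}\in\cC$. The same then holds for every Bott--Samelson object.
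\end{proof}

\subsection{Generation}

\begin{lemma}\label{lemcover}
Every critical point of $Y$ lies in the support of an object of $\cC$.
\end{lemma}

\begin{proof}
At a critical point $V$ is a $\CC[x,y]$-module supported at the origin, $F$ is a chain of submodules, and $E$ is a composition series. Fix $x,y,v,F$. Every composition series then gives a critical point. If it refines $F$, this point lies in $\supp\delta$, by (\ref{crit}) and (\ref{suppkoszul}). As in the proof of the Jordan--H\"older theorem, any two composition series are joined by a sequence of steps, each of which changes a single term.

So let $p\ne p'$ be two of these points, differing only in $E_i$, and suppose that $p\in\supp M$ with $M\in\cC$. The nilpotent map induced by $y$ on $E_{i+1}/E_{i-1}$ preserves two different lines, so it is zero. Thus $y$ is orthogonal to the parabolic subalgebra of the flag with $E_i$ omitted. The computation that gave (\ref{crit}) shows that $q=\pi_i(p)=\pi_i(p')$ is critical on $\wt Y_i$. By Lemma \ref{lemsupp}(2), $q\in\supp\pi_{i*}(M\otimes L^r)$ for some $r$. Hence $p'$ lies in the support of $\Theta_i(M\otimes L^r)$, which belongs to $\cC$ by Proposition \ref{proptwist}.
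\end{proof}

\begin{proof}[Proof of Theorem \ref{teoY}]
We know that the functor is fully faithful. Its image contains $\iota^*\cC$, and has a full exceptional collection by Theorem \ref{teostack}. Since $\Hom^\bullet$ is finite dimensional in $\MF(Y,W)$, the image is admissible. Let $N$ be right orthogonal to it. For $M\in\cC$ and any $r$, Proposition \ref{proptwist} gives
\[
\Hom^\bullet(\iota^*M,N\otimes L^r)=\Hom^\bullet(\iota^*(M\otimes L^{-r}),N)=0 .
\]
These groups do not change when the $\CC^*$-action is forgotten. So by Lemma \ref{lemsupp}(1) the support of $N$ is disjoint from that of every $M\in\cC$. By Lemma \ref{lemcover} it is empty, and $N=0$.
\end{proof}

\section{Mirror symmetry with and without the potential}\label{secfinal}

Let $Y^\circ\subset Y$ be the open set where $v$ is cyclic for $x$ alone. There $x$ is regular nilpotent and determines $E$, and $G$ acts simply transitively on the pairs $(x,v)$. Fixing $x=e$ we get
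\[
Y^\circ=T^*\FF,\qquad W|_{Y^\circ}=f_e,\qquad f_e(y,F)=\tr(ey).
\]
Let $\WF(\Orb)$ be the wrapped Fukaya category with no stop, and let $\Psi\colon\cD\to\MF(Y,W)$ be the equivalence given by Theorems \ref{teostack} and \ref{teoY}.

\begin{proposition}\label{propopen}
The equivalence $\Psi$ descends to $\WF(\Orb)\simeq\MF(T^*\FF,f_e)$.
\end{proposition}

\begin{proof}
Up to direct summands, removing a stop is a Verdier quotient \cite{GPS}, and so is restricting matrix factorizations to an open set \cite{EP}. It suffices to compare the kernels.

In terms of sheaves, stop removal is the left adjoint of the inclusion of the locally constant complexes \cite{GPS}. Since $\FF$ is simply connected, its kernel consists of the $\mathcal A\in\cD$ with $\RHom(\mathcal A,\CC_\FF)=0$. By Poincar\'e duality this means $H^\bullet(\FF,\mathcal A)=0$, a condition preserved by Verdier duality.

The kernel of restriction consists of the $M$ whose support misses $Y^\circ$. At a critical point of $Y^\circ$, the flag $F$ is the unique $e$-invariant one and $y$ is a polynomial in $e$ without constant term. The $\CC^*$-action contracts these points to the only critical point $o$ on the zero section $\FF$. So $M$ is in the kernel exactly when $o\notin\supp M$, that is, when $H^\bullet(\FF,M|_\FF)=0$.

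The functors $\mathcal A\mapsto\RG(\FF,\mathcal A)$ and $\mathcal A\mapsto\RG(\FF,\Psi(\mathcal A)|_\FF)$ are given by dg modules over the algebra (\ref{algebras}), namely their values on $\cB_\oplus$. The cohomology of the first is $H^\bullet(\FF,\cB_\oplus)$, and that of the second is $\VV N_\oplus\otimes_R\CC$. These modules are isomorphic, by the construction of (\ref{algebras}). They are projective, because a shift of $\CC_\FF$ is a summand of $\cB_\oplus$. A dg module with projective cohomology is determined by its cohomology. So the two functors are isomorphic, and their kernels agree.
\end{proof}

Theorems \ref{teoA}, \ref{teostack} and \ref{teoY} and Proposition \ref{propopen} together give the main result.

\begin{theorem}\label{final}
Let $\fg$ be a complex semi-simple Lie algebra, and let $H_0\neq 0$ and $H$ be real elements of a Cartan subalgebra, with $H$ regular. There are the following equivalences of $\mathbb Z$-graded dg categories.
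\begin{itemize}
\item For every $\fg$,
\[
\FS(\Orb,f_H)\simeq\MF_\Xi\bigl((\wt\cN\times T^*\FF)/G,\ \langle x,y\rangle\bigr).
\]
\item For $\fg=\mathfrak{sl}(n,\CC)$, the smooth quasi-projective variety $Y$, whose dimension is that of $\Orb$, satisfies
\[
\FS(\Orb,f_H)\simeq\MF\bigl(Y,\tr(xy)\bigr).
\]
This equivalence takes stop removal to restriction to the open subset $T^*\FF\subset Y$, and induces
\[
\WF(\Orb)\simeq\MF(T^*\FF,f_e).
\]
\end{itemize}
\end{theorem}

\begin{thebibliography}{BBGGS}

\bibitem[BFK]{BFK} M. Ballard, D. Favero, L. Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES 120 (2014).

\bibitem[BBGGS]{BBGGS} E. Ballico, S. Barmeier, E. Gasparim, L. Grama, L. A. B. San Martin, \emph{A Lie theoretical construction of a Landau--Ginzburg model without projective mirrors}, Manuscripta Math. 158 (2019).

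\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg, W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996).

\bibitem[Be]{Be} R. Bezrukavnikov, \emph{On two geometric realizations of an affine Hecke algebra}, Publ. Math. IH\'ES 123 (2016).

\bibitem[BR]{BR} R. Bezrukavnikov, S. Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem[Bi]{Bi} O. Biquard, \emph{Sur les \'equations de Nahm et la structure de Poisson des alg\`ebres de Lie semi-simples complexes}, Math. Ann. 304 (1996).

\bibitem[CGH]{CGH} L. C\^ot\'e, B. Gammage, J. Hilburn, \emph{Hypertoric Fukaya categories and categories $\mathcal O$}, arXiv:2406.01379.

\bibitem[EP]{EP} A. Efimov, L. Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory 9 (2015).

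\bibitem[GPS]{GPS} S. Ganatra, J. Pardon, V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).

\bibitem[Ga]{Ga} E. Gasparim, \emph{Intrinsic mirrors for minimal adjoint orbits}, arXiv:2108.02471.

\bibitem[GGS1]{GGS1} E. Gasparim, L. Grama, L. A. B. San Martin, \emph{Adjoint orbits of semi-simple Lie groups and Lagrangian submanifolds}, Proc. Edinb. Math. Soc. 60 (2017).

\bibitem[GGS2]{GGS2} E. Gasparim, L. Grama, L. A. B. San Martin, \emph{Symplectic Lefschetz fibrations on adjoint orbits}, Forum Math. 28 (2016).

\bibitem[Gi]{Gi} E. Giroux, \emph{From Morse functions to Lefschetz fibrations on cotangent bundles}, arXiv:2510.10669.

\bibitem[GNR]{GNR} E. Gorsky, A. Negu\c{t}, J. Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology}, arXiv:1608.07308.

\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

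\bibitem[Hi]{Hi} Y. Hirano, \emph{Relative singular locus and Balmer spectrum of matrix factorizations}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[Ko]{Ko} A. Kovalev, \emph{Nahm's equations and complex adjoint orbits}, Quart. J. Math. 47 (1996).

\bibitem[Kr]{Kr} P. Kronheimer, \emph{A hyper-K\"ahlerian structure on coadjoint orbits of a semisimple complex group}, J. London Math. Soc. 42 (1990).

\bibitem[MS]{MS} C. Y. Mak, I. Smith, \emph{Fukaya--Seidel categories of Hilbert schemes and parabolic category $\mathcal O$}, arXiv:1907.07624.

\bibitem[MR]{MR} C. Mautner, S. Riche, \emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture}, J. Eur. Math. Soc. 20 (2018).

\bibitem[OR1]{OR1} A. Oblomkov, L. Rozansky, \emph{Knot homology and sheaves on the Hilbert scheme of points on the plane}, Selecta Math. 24 (2018).

\bibitem[OR2]{OR2} A. Oblomkov, L. Rozansky, \emph{Affine braid group, JM elements and knot homology}, arXiv:1702.03569.

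\bibitem[OR3]{OR3} A. Oblomkov, L. Rozansky, \emph{Soergel bimodules and matrix factorizations}, arXiv:2010.14546.

\bibitem[Or]{Or} D. Orlov, \emph{Matrix factorizations for nonaffine LG-models}, Math. Ann. 353 (2012).

\bibitem[PT]{PT} T. P\u{a}durariu, Y. Toda, \emph{The Dolbeault geometric Langlands conjecture via limit categories}, arXiv:2508.19624.

\bibitem[Sch]{Sch} O. Schn\"urer, \emph{Equivariant sheaves on flag varieties}, Math. Z. 267 (2011).

\bibitem[So1]{So1} W. Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).

\bibitem[So2]{So2} W. Soergel, \emph{Langlands' philosophy and Koszul duality}, in Algebra -- Representation Theory (Constanta, 2000), Kluwer, 2001.

\bibitem[SV]{SV} \v{S}. \v{S}penko, M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

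\end{thebibliography}

\end{document}
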